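# A short proof of the Lorden–Pollak theorem on changepoint detection with nonanticipating estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorden and Pollak (2005) found the average run length to false alarm and the detection delay of a Shiryayev–Roberts rule in which the post-change Gamma shape parameter is estimated from past data. We give a short, complete proof that treats their two estimators together. The run length is obtained from an exact identity for a randomly placed changepoint, and a symmetry replaces the block decomposition and induction of the earlier argument. The proof also improves the remainder in the delay expansion from $o(\log\log A)$ to $O(1)$.

## 1. Introduction

### 1.1 The theorem

Let $f_\theta(x)=x^{\theta-1}e^{-x}/\Gamma(\theta)$ and $\psi=\Gamma'/\Gamma$. Under $f_\theta$, the variable $\log X$ has mean $\psi(\theta)$ and variance $\psi'(\theta)$. The Kullback–Leibler divergence is
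$$I(\theta,\phi)=\log\Gamma(\phi)-\log\Gamma(\theta)-(\phi-\theta)\psi(\theta).$$
Fix $\theta_0>0$. For all $\theta,\phi>0$,
$$z(\phi,x):=\log\frac{f_\phi(x)}{f_{\theta_0}(x)}=(\phi-\theta_0)\bigl(\log x-\psi(\theta)\bigr)+I(\theta,\theta_0)-I(\theta,\phi).\tag{1}$$

The observations are $X_1,X_2,\dots$, with natural filtration $(\mathcal F_n)$. For a statistic $T$, let $\mu(\theta)$ and $v(\theta)$ be its mean and variance under $f_\theta$. Starting from a constant $\theta_1$, define estimators by
$$\mu(\theta_{n+1})=Y_n:=\frac{s+T(X_1)+\dots+T(X_n)}{n+t},\qquad n\ge1 .$$
There are two cases.

* **(M) Method of moments.** Here $T(x)=x$ and $\mu(\theta)=v(\theta)=\theta$. The constants $s,t\ge0$ are arbitrary. We take $\theta_1=s/t$ if $st>0$, and $\theta_1=\theta_0$ otherwise.
* **(L) Maximum likelihood.** Here $T=\log$, $\mu=\psi$, $v=\psi'$, $s=t=0$ and $\theta_1=\theta_0$.

The efficiency $\kappa=(\mu')^2/(v\psi')$ equals $1/(\theta\psi'(\theta))$ in case (M) and $1$ in case (L).

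For $n\ge k$, let $\theta_{n,k}$ be the estimator $\theta_{n-k+1}$ computed from $X_k,X_{k+1},\dots$. Put
$$\Lambda_{n,k}=\prod_{i=k}^n\frac{f_{\theta_{i,k}}(X_i)}{f_{\theta_0}(X_i)},\qquad R_n=\sum_{k=1}^n\Lambda_{n,k},\qquad N=\min\{n\ge 1:R_n\ge A\}.$$
Set $\Lambda_{n,k}=0$ unless $1\le k\le n$. Write $L_0=1$, $L_n=\Lambda_{n,1}$ for $n\ge1$, and $a=\log A$.

We use the following measures.

* Under $P_{\theta,\nu}$ the observations are independent, with density $f_{\theta_0}$ before time $\nu$ and $f_\theta$ from time $\nu$ on. Write $P_\theta=P_{\theta,1}$, and $P=P_{\theta_0}$ for the no-change measure.
* Under $Q_k$, the variables $X_1,\dots,X_{k-1}$ are i.i.d. with density $f_{\theta_0}$, and for $n\ge k$ the conditional density of $X_n$ given $\mathcal F_{n-1}$ is $f_{\theta_{n,k}}$. Write $Q=Q_1$.

Thus $Q_k=P$ on $\mathcal F_{k-1}$, and $dQ_k/dP=\Lambda_{n,k}$ on $\mathcal F_n$ for $n\ge k$. Under $Q_k$, the sequence $(X_k,X_{k+1},\dots)$ has law $Q$ and is independent of $\mathcal F_{k-1}$.

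For a real sequence $x$, its *overshoot* $\chi_b(x)$ is $x_n-b$ at the first $n$ with $x_n\ge b$. For $\theta\ne\theta_0$, the *$\theta$-walk* is the random walk with steps $z(\theta,X)$, where $X\sim f_\theta$. Its steps have a density and a finite positive mean. By the ordinary renewal theorem [13, Ch. VIII], its overshoot therefore converges in law, as $b\to\infty$, to a distribution $H_\theta$ on $(0,\infty)$.

**Theorem.** *In both cases, $\theta_n$ converges $Q$-a.s. to a limit $\theta_\infty\in(0,\infty)\setminus\{\theta_0\}$. Let $G$ be the law of this limit, and put*
$$H=\int H_\theta\,dG(\theta),\qquad \gamma=\int e^{-x}\,dH(x).$$
*Then $A\,P(\sup_nL_n\ge A)\to\gamma$ as $A\to\infty$, and the following hold.*

*(i) $EN\ge A$ for every $A>0$.*

*(ii) $EN/A\to1/\gamma$ as $A\to\infty$.*

*(iii) For each fixed $\theta\neq\theta_0$, as $A\to\infty$,*
$$\sup_\nu E_{\theta,\nu}(N-\nu+1\mid N\ge\nu)=\frac{1}{I(\theta,\theta_0)}\Bigl(\log A+\frac{\log\log A}{2\kappa(\theta)}\Bigr)+O(1).$$

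This contains Theorems 4 and 5 of Lorden and Pollak [7], their main results, together with the significance-level formula of their Theorem 2.

### 1.2 Previous work

Nonanticipating estimation was introduced for testing by Robbins and Siegmund [11, 12]. For a known post-change law, (ii) is due to Pollak [8]. Yakir [14] gave another proof, which also covers mixture rules. Gordon and Pollak [3] and Yakir [15] treated schemes with an invariance structure.

For the rules considered here, the theorem is due to Lorden and Pollak [7], with remainder $o(\log\log A)$ in (iii). The bound (i) is now known in great generality [10, 16], and Cao et al. [2] bound the delay of related rules from above using regret. I know of no proof of (ii), or of the two-sided expansion (iii), for these rules other than the one sketched in [7].

That proof of (ii) cuts time into blocks of length $m$, with $\log A\ll m\ll A$. It estimates the alarm probability in the first block by applying a nonlinear renewal theorem uniformly over the changepoint and the earlier history. It then imports Yakir's induction over blocks [14, pp. 276–278]. The constant $\gamma$ is identified using a renewal theorem that is uniform in the parameter. Part (iii) adapts three lemmas of [12].

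### 1.3 What is new

1. **Part (ii) needs no block induction and no uniform renewal theorem.** The ratio $A/EN$ is exactly the mean of $A/R_N$ under a measure with a random changepoint $K$. Under this measure, the terms of $R_N$ that start long *before* $K$ have the same mean relative weight as those that start long *after* $K$. The latter are easy to bound, so the earlier history never has to be analysed.
2. **Positivity of $\theta_\infty$ takes one second-moment inequality.** This replaces the recursion for inverse Laplace transforms in [7, Lemma 1\*].
3. **Part (iii) follows from one Taylor expansion and Wald's identity.** The argument is the same for both estimators and gives a bounded remainder.

We also prove two points that the sketches in [7] leave implicit: $G$ has no atom at $\theta_0$, and the lower bound in (iii) holds for $N$ itself, not only for the one-sided test.

### 1.4 Tools

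Besides the renewal theorem above, we use the martingale convergence theorem, Lévy's zero–one law, and three textbook facts.

* **Burkholder's inequality**, combined with those of Doob and Minkowski [4, Ch. 2]. For martingale differences $\Delta_i$ and $p\ge2$,
$$\Bigl\|\sup_n\Bigl|\sum_{i\le n}\Delta_i\Bigr|\Bigr\|_p\le C_p\Bigl(\sum_i\|\Delta_i\|_p^2\Bigr)^{1/2}.\tag{2}$$
* **The martingale strong law** [4, Ch. 2]. If adapted variables $\Delta_i$ have conditional mean zero and their conditional variances form an a.s. bounded sequence, then $n^{-1}\sum_{i\le n}\Delta_i\to0$ a.s.
* **Log-concavity** [1]. If $Z$ has a positive log-concave density on $\mathbb R$, then $E(Z-u\mid Z\ge u)$ is nonincreasing in $u$.

The letters $c$ and $C$ denote positive constants that may change from line to line.

## 2. The limit of the estimator

**Lemma 1.** *Under $Q$, almost surely, $\theta_n\to\theta_\infty\in(0,\infty)\setminus\{\theta_0\}$ and $\sum_n1/L_n<\infty$.*

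*Proof.* All expectations are under $Q$.

*Convergence* (as in [7]). The increment $Y_{n+1}-Y_n=(T(X_{n+1})-Y_n)/(n+1+t)$ has conditional mean $0$ and conditional variance $v(\theta_{n+1})/(n+1+t)^2$. We have $v\le C(1+\mu^2)$. This is clear in case (M). In case (L) it holds because $\psi'$ decreases and $\psi'(\theta)\sim\theta^{-2}\sim\psi(\theta)^2$ as $\theta\downarrow0$. Hence
$$E(1+Y_{n+1}^2)\le(1+Cn^{-2})\,E(1+Y_n^2).$$
So $(Y_n)$ is an $L^2$-bounded martingale, with a limit $Y_\infty$.

*Positivity.* In case (L), $\theta_\infty=\psi^{-1}(Y_\infty)\in(0,\infty)$. In case (M),
$$\operatorname{Var}(Y_\infty\mid\mathcal F_n)=Y_n\sum_{i>n}(i+t)^{-2}\le \frac{Y_n}{n+t}.$$
By Cauchy–Schwarz and the bound $(n+t)Y_n\ge X_1$,
$$Q(Y_\infty>0\mid\mathcal F_n)\ge\frac{Y_n^2}{Y_n^2+Y_n/(n+t)}\ge\frac{X_1}{1+X_1}>0 .$$
The left side tends to $\mathbf 1\{Y_\infty>0\}$ by Lévy's law. So $\theta_\infty=Y_\infty>0$ a.s.

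*No atom at $\theta_0$.* Fix $m\ge1$, and let $\rho$ be the first $n\ge m$ with $\theta_{n+1}\notin[\theta_0/2,2\theta_0]$. Put
$$D_n=Y_{n\wedge\rho}-\mu(\theta_0),\qquad B=\{D_\infty=0\}=\{\rho=\infty,\ \theta_\infty=\theta_0\},\qquad q_n=Q(B\mid\mathcal F_n).$$
For $i>m$, the increment $D_i-D_{i-1}$ has conditional second moment at least $ci^{-2}\mathbf 1\{\rho\ge i\}$ and conditional fourth moment at most $Ci^{-4}$. For $n\ge m$, orthogonality and (2), applied conditionally on $\mathcal F_n$, give
$$E(D_\infty^2\mid\mathcal F_n)\ge cq_n(D_n^2+1/n),\qquad E(D_\infty^4\mid\mathcal F_n)\le C(D_n^2+1/n)^2 .$$
By Cauchy–Schwarz, $E(D_\infty^2\mid\mathcal F_n)^2\le(1-q_n)E(D_\infty^4\mid\mathcal F_n)$. Thus $q_n^2\le C(1-q_n)$. Since $q_n\to\mathbf 1_B$, we get $Q(B)=0$. The union of these events over $m$ is $\{\theta_\infty=\theta_0\}$.

*Growth.* By (1), the increments of $\log L_n$ have conditional means $I(\theta_n,\theta_0)$ and conditional variances $(\theta_n-\theta_0)^2\psi'(\theta_n)$. Both converge a.s. The strong law gives $n^{-1}\log L_n\to I(\theta_\infty,\theta_0)>0$. ∎

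## 3. Overshoots

The next bound is used under both $Q$ and $P_\theta$.

**Lemma 2.** *There is a function $r(\theta,\phi)=1+I(\theta,\theta_0)+C_\theta|\phi-\theta_0|$, with $C_\theta$ continuous in $\theta$, that has the following property. Suppose that, given $\mathcal F_{n-1}$, each $X_n$ has density $f_{\vartheta_n}$, and put $r_n=r(\vartheta_n,\theta_n)$. Let $b>0$, and let $\sigma\ge1$ be a finite stopping time with $\log L_n<b$ for all $n<\sigma$. Then for any predictable $w_n\ge0$,*
$$E\bigl[w_\sigma(\log L_\sigma-b)^+\bigr]\le E[w_\sigma r_\sigma].$$

*Proof.* We claim that, for $X\sim f_\theta$ and $x>0$,
$$E_\theta(z(\phi,X)-x)^+\le r(\theta,\phi)\,P_\theta(z(\phi,X)\ge x).\tag{3}$$
This is trivial if $\phi=\theta_0$. Otherwise $Z=(\phi-\theta_0)(\log X-\psi(\theta))$ has a log-concave density, because the density of $\log X$ is proportional to $\exp(\theta y-e^y)$. Write $I=I(\theta,\theta_0)$. By (1), $z(\phi,X)-x=Z-u$ for a constant $u\ge-I$, and
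$$E_\theta(Z-u\mid Z\ge u)\le E_\theta(Z+I\mid Z\ge-I)\le I+\frac{E_\theta|Z|}{P_\theta(Z\ge0)}\le I+C_\theta|\phi-\theta_0| .$$
This proves (3).

On $\{\sigma\ge n\}$, apply (3) conditionally on $\mathcal F_{n-1}$, with $x=b-\log L_{n-1}$. On this event, $\log L_n\ge b$ forces $\sigma=n$. Hence
$$E[w_n(\log L_n-b)^+;\sigma=n]\le E[w_nr_n;\sigma=n].$$
Sum over $n$. ∎

The next proof stops shortly below the boundary and freezes the parameter. This is the familiar device of [5] and [7, Theorem 1]. Only one fixed measure is involved.

**Lemma 3.** *Fix $k$. For $n\ge k$ let $V_n=\log\Lambda_{n,k}+\xi_n$, where $(\xi_n)$ is real, adapted and $Q_k$-a.s. convergent to a finite limit. Then, under $Q_k$, $\chi_b(V)$ converges in law to $H$ as $b\to\infty$.*

*Proof.* We write the proof for $k=1$. For general $k$, shift time and include the earlier observations in $\mathcal F_0$. Let $g$ be continuous with $|g|\le1$, and let $h_\theta(x)$ be the mean of $g(\chi_x)$ for the $\theta$-walk.

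Fix $y>0$. For $b>2y$, let $\sigma$ be the first $n$ with $\log L_n\ge b-2y$. By Lemma 1, $\sigma$ and $\sup_n r(\theta_n,\theta_n)$ are a.s. finite. Lemma 2 with $w_n=1/r_n$ therefore shows that the overshoots of $\log L$ over all positive levels form a tight family. Also $\sup_n|\xi_n|<\infty$ a.s. Consequently
$$\beta(y):=\sup_{b>2y}Q\Bigl(\max_{n\le\sigma}V_n>b-y\Bigr)\longrightarrow0\qquad(y\to\infty).$$
Put $D=\max(b-V_\sigma,y)$ and $V'_i=V_{\sigma+i}-V_\sigma$. Outside an event of probability at most $\beta(y)$, we have $\chi_b(V)=\chi_D(V')$.

Let $F_\theta$ be the distribution function of $f_\theta$, and put $U_n=F_{\theta_n}(X_n)$. Then $U_{\sigma+1},U_{\sigma+2},\dots$ are i.i.d. uniform and independent of $\mathcal F_\sigma$. With the continuous function $\zeta(\theta,u)=z(\theta,F_\theta^{-1}(u))$,
$$V'_i=\sum_{j=1}^i\zeta(\theta_{\sigma+j},U_{\sigma+j})+\xi_{\sigma+i}-\xi_\sigma .$$

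Let $b\to\infty$. Then $\sigma\to\infty$, so $\theta_{\sigma+j}\to\theta_\infty$ and $\xi_{\sigma+j}-\xi_\sigma\to0$ a.s. for each $j\ge0$. Moreover $y\le D\le2y+\sup_n|\xi_n|$. So every sequence $b\to\infty$ has a subsequence along which $(\theta_\sigma,D)$ converges in law to some $(\Theta,D^*)$, with $\Theta\sim G$ and $y\le D^*<\infty$.

Along this subsequence, $(D,V')$ converges in law in $\mathbb R\times\mathbb R^{\mathbb N}$ to $(D^*,V^*)$, where $V^*$ is a $\Theta$-walk conditionally on $(\Theta,D^*)$. Almost surely this walk exceeds $D^*$ and never equals it, so the overshoot map is continuous at $(D^*,V^*)$. Hence $E^Qg(\chi_D(V'))\to Eh_\Theta(D^*)$ along the subsequence. It follows that
$$\limsup_{b\to\infty}\Bigl|E^Qg(\chi_b(V))-\int g\,dH\Bigr|\le2\beta(y)+\int\sup_{x\ge y}\Bigl|h_\theta(x)-\int g\,dH_\theta\Bigr|\,dG(\theta).$$
Let $y\to\infty$. The integral vanishes by the renewal theorem and dominated convergence. ∎

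Let $\tau$ be the first $n$ with $L_n\ge A$. Lemma 3 with $\xi=0$ gives
$$A\,P(\tau<\infty)=E^Q[A/L_\tau]=E^Qe^{-\chi_a(\log L)}\to\gamma .$$
It remains to prove (i)–(iii).

## 4. False alarms: proof of (i) and (ii)

By Lemma 1, $N<\infty$ a.s. under every $Q_k$, and $Q(L_\ell\ge A)>0$ for some $\ell$. Since $P_\theta$ and $Q$ are equivalent on $\mathcal F_\ell$, also $P_\theta(L_\ell\ge A)>0$. Under $P_\theta$, the variables $\Lambda_{j\ell,(j-1)\ell+1}\le R_{j\ell}$ are independent copies of $L_\ell$. So $N$ has a geometrically bounded tail under every $P_\theta$, including $P$.

Summing over the values of $N$ gives, for every $\mathcal F_N$-measurable $g\ge0$,
$$E^{Q_k}[g;N\ge k]=E[g\Lambda_{N,k}].\tag{4}$$

### Step 1. A random changepoint

Define a joint law for an index $K\ge1$ and the observations by
$$\widetilde P(K=k,\ X\in B)=\frac{Q_k(X\in B,\ N\ge k)}{EN}.$$
This is a probability measure because $Q_k(N\ge k)=P(N\ge k)$. (The weights $P(N\ge k)/EN$ appear in [9], and summing changes of measure over $k$ is Yakir's device [14].)

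Summing (4) over $k$ gives $\widetilde Eg=E[gR_N]/EN$. Taking $g=A/R_N$, we obtain
$$\frac A{EN}=\widetilde E\,\frac A{R_N}.\tag{5}$$
The right side is at most $1$, which proves (i). Formula (4) also shows that
$$\widetilde P(K=k\mid\mathcal F_N)=\pi_k:=\Lambda_{N,k}/R_N .$$

### Step 2. The past weighs as much as the future

Fix $m\ge1$. Conditioning on $\mathcal F_N$ gives
$$\widetilde E\sum_{j<K-m}\pi_j=\widetilde E\sum_{(j,k):\,k-j>m}\pi_j\pi_k=\widetilde E\sum_{k>K+m}\pi_k .\tag{6}$$
This is the exchangeability of a parameter with a draw from its posterior, known in other settings as the Nishimori identity.

### Step 3. The future weighs little

Let $j>k$ and $B\in\mathcal F_{j-1}$. Note that $\pi_j=0$ unless $N\ge j$, and that $\pi_j\Lambda_{N,k}\le\Lambda_{N,j}$. Applying (4) for $k$ and then for $j$,
$$E^{Q_k}[\pi_j;B]\le E[\Lambda_{N,j};B]=P(B,\,N\ge j)\le E^{Q_k}\bigl[\Lambda_{j-1,k}^{-1};\,B,\,N\ge k\bigr].\tag{7}$$

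We now truncate, as in Lenglart's inequality [6]. Put $M_j=\sum_{i=k+m+1}^{j}\Lambda_{i-1,k}^{-1}$, take $B=\{M_j\le1\}$ in (7), and sum over $j>k+m$. The integrands on the right add up to at most $\min(1,M_\infty)$. The omitted weights $\pi_j$, those with $M_j>1$, add up to at most $\mathbf 1\{M_\infty>1\}$.

Under $Q_k$, the variable $M_\infty$ is independent of $\{N\ge k\}$ and has the $Q$-law of $\sum_{i>m}1/L_i$. Therefore
$$E^{Q_k}\Bigl[\sum_{j>k+m}\pi_j;\,N\ge k\Bigr]\le\varepsilon_mP(N\ge k),\qquad \varepsilon_m:=2E^Q\min\Bigl(1,\sum_{i>m}\frac1{L_i}\Bigr).$$
The number $\varepsilon_m$ does not depend on $A$, and $\varepsilon_m\to0$ by Lemma 1.

For $n\ge K$, define the local statistic $S_n=\sum_{|j-K|\le m}\Lambda_{n,j}\le R_n$. Summing the last bound over $k$, dividing by $EN$ and using (6), we get
$$\widetilde E\,(1-S_N/R_N)\le2\varepsilon_m .\tag{8}$$

### Step 4. The local statistic has a limit law

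Write $S=(S_K,S_{K+1},\dots)$; under $Q_k$, read $K=k$. For $k>m$, the sequence $S$ is a fixed function of $(X_{k-m},X_{k-m+1},\dots)$. Under $Q_k$ it is therefore independent of $\{N\ge k-m\}$, and it has the same law as under $Q_{m+1}$. Since $\{N\ge k\}\subset\{N\ge k-m\}$, every measurable set $B$ satisfies
$$\widetilde P(S\in B)\le\frac m{EN}+\sum_{k>m}\frac{P(N\ge k-m)}{EN}\,Q_{m+1}(S\in B)\le\frac mA+Q_{m+1}(S\in B).$$
Applying this to complements as well, we see that the two laws of $S$ are within $m/A$ in total variation.

Under $Q_{m+1}$, the ratio $S_n/\Lambda_{n,m+1}$, for $n\ge2m+1$, is a martingale bounded below by $1$. Its logarithm converges a.s., so Lemma 3 applies to $\log S$. Hence, for fixed $m$ and $\delta>0$,
$$\text{the $\widetilde P$-law of }\ \chi:=\chi_{a-\delta}(\log S)\ \text{ tends to $H$ as }A\to\infty .\tag{9}$$

### Step 5. Conclusion

Suppose that $S_N\ge e^{-\delta}R_N$ and $\chi\ge\delta$. By the first inequality, $\log S$ reaches $a-\delta$ no later than time $N$. By the second, $R\ge S\ge A$ at the first time it does so. That time is therefore $N$. It follows that $\chi-\delta\le\log(R_N/A)\le\chi$, and so $|A/R_N-e^{-\chi}|\le\delta$.

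The first inequality fails with probability at most $2\varepsilon_m/(1-e^{-\delta})$, by (8) and Markov's inequality. Combining this with (5) and (9),
$$\limsup_{A\to\infty}\Bigl|\frac A{EN}-\gamma\Bigr|\le\delta+H([0,\delta])+\frac{2\varepsilon_m}{1-e^{-\delta}} .$$
Let $m\to\infty$ and then $\delta\to0$. This proves (ii). ∎

## 5. The delay: proof of (iii)

Fix $\theta\ne\theta_0$. As noted in [7], the supremum in (iii) is attained at $\nu=1$. Indeed, $R_n\ge\sum_{k=\nu}^n\Lambda_{n,k}$. Under $P_{\theta,\nu}$, the right side is independent of $\{N\ge\nu\}$ and is a time-shifted copy of $R$ under $P_\theta$.

So we work under $P_\theta$ and estimate $E_\theta N$. Put
$$I=I(\theta,\theta_0),\qquad e_n=\log X_n-\psi(\theta),\qquad d_{n,k}=I(\theta,\theta_{n,k}),\qquad d_n=d_{n,1}.$$
By (1),
$$\log\Lambda_{n,k}=\sum_{i=k}^n\bigl[(\theta_{i,k}-\theta_0)e_i+I-d_{i,k}\bigr].\tag{10}$$
We write $Z=O^*(x)$ if $\|Z\|_p\le C_px$ for every finite $p\ge2$, with $C_p$ independent of all time indices.

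Let $u_i=(T(X_i)-\mu(\theta))/\mu'(\theta)$. Let $\bar u_{n,k}$ be the average of $u_k,\dots,u_{n-1}$, with $\bar u_{k,k}=0$, and put $\bar u_n=\bar u_{n,1}$. By (2), $\bar u_n=O^*(n^{-1/2})$.

**Lemma 4.** *We have $\theta_n-\theta=\bar u_n+O^*(n^{-1})$ and $d_n=\tfrac12\psi'(\theta)\,\bar u_n^2+O^*(n^{-3/2})$.*

*Proof.* We may assume $n\ge2$. Then $Y_{n-1}-\mu(\theta)=\mu'(\theta)\bar u_n+O^*(n^{-1})$. On the event that $Y_{n-1}$ lies in a fixed small neighbourhood of $\mu(\theta)$, both claims are Taylor's formula.

By Markov's inequality, the complementary event has probability $O(n^{-q})$ for every $q$. By Cauchy–Schwarz, it is therefore enough that every $L^p$ norm of $\theta_n$ and $d_n$ grows at most polynomially in $n$. This follows from $I(\theta,\phi)\le C(1+\phi^2+|\log\phi|)$, the finiteness of all moments of $X_i$ and $\log X_i$, and the bounds
$$\frac{\min_{i<n}X_i}{1+t}\le\theta_n\le1+s+\max_{i<n}X_i .$$
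These bounds are immediate in case (M). In case (L) they follow from $\psi(x)\le\log x\le\psi(x+1)$. ∎

Since $\psi'(\theta)E_\theta u_1^2=1/\kappa(\theta)$, Lemma 4 gives
$$d_n=O^*(1/n),\qquad E_\theta d_n=\frac1{2\kappa(\theta)n}+O(n^{-3/2}).\tag{11}$$
With (10) and (2), it also gives
$$\max_{j\le n}|\log L_j-jI|=O^*(\sqrt n).\tag{12}$$

**Lemma 5.** *The nonnegative variable $W=\sup_{n\ge1}\log(R_n/L_n)$ has finite $P_\theta$-mean.*

*Proof.* Let $n\ge k\ge2$ and $\ell=n-k+1$. Since $n\ge\max(k,\ell)\ge\sqrt{k\ell}$,
$$\bar u_{n,k}-\bar u_n=\frac{(k-1)\bar u_{n,k}-\sum_{i<k}u_i}{n-1}=O^*\Bigl(\frac{k\ell^{-1/2}+\sqrt k}{n}\Bigr)=O^*(\sqrt k/\ell).$$
Apply Lemma 4 to the original sample and to the sample starting at $k$. This gives
$$\theta_{n,k}-\theta_n=O^*(\sqrt k\,\ell^{-1}),\qquad d_{n,k}-d_n=O^*(\sqrt k\,\ell^{-3/2}).$$
By (10),
$$\log\frac{\Lambda_{n,k}}{L_n}=-\log L_{k-1}+\sum_{i=k}^n(\theta_{i,k}-\theta_i)e_i-\sum_{i=k}^n(d_{i,k}-d_i).$$
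Use (12) for the first term, (2) for the second, and the triangle inequality for the third. We obtain
$$Z_k:=\sup_{n\ge k}\bigl|\log(\Lambda_{n,k}/L_n)+kI\bigr|=O^*(\sqrt k),$$
which is trivially true for $k=1$ as well. Finally,
$$W\le\log\sum_ke^{-kI/2}+\sum_k(Z_k-kI/2)^+,$$
and $E_\theta(Z_k-kI/2)^+\le E_\theta Z_k^6/(kI/2)^5=O(k^{-2})$. ∎

**Completion of the proof.** Let $a\ge2$. By the definition of $W$, we have $\log L_N\ge a-W$. In the other direction, Lemma 2 with $\sigma=N$, $b=a$ and $w_n=1$ gives
$$E_\theta(\log L_N-a)^+\le E_\theta\sup_nr(\theta,\theta_n).$$
The right side is finite because $\sum_nE_\theta|\theta_n-\theta|^4<\infty$ by Lemma 4. With Lemma 5, this shows that $E_\theta\log L_N=a+O(1)$.

The terms in (10) are bounded in $L^2$, and $N$ has a geometrically bounded tail. So we may take expectations term by term up to time $N$. This gives Wald's identity, in the form used in [7, 12]:
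$$I\,E_\theta N=a+O(1)+\sum_{n\ge1}E_\theta[d_n;N\ge n].\tag{13}$$

By (11) and Cauchy–Schwarz, every event $B$ satisfies
$$E_\theta[d_n;B]\le Cn^{-1}P_\theta(B)^{1/2}.\tag{14}$$
Since $P_\theta(N\ge n)\le\min(1,E_\theta N/n)$, the sum in (13) is at most $C(1+\log E_\theta N)$. Hence $E_\theta N=O(a)$. Markov's inequality, Lemma 5 and (12) now give
$$P_\theta(N\ge n)\le\frac{Ca}n,\qquad P_\theta(N<n)\le P_\theta\Bigl(W+\max_{j\le n}|\log L_j|\ge a\Bigr)\le\frac{Cn}a .$$
Insert these bounds in (14):
$$\Bigl|\sum_{n\ge1}E_\theta[d_n;N\ge n]-\sum_{n\le a}E_\theta d_n\Bigr|\le\sum_{n\le a}\frac Cn\sqrt{\frac na}+\sum_{n>a}\frac Cn\sqrt{\frac an}=O(1).$$
By (11), $\sum_{n\le a}E_\theta d_n=(\log a)/(2\kappa(\theta))+O(1)$. Thus (13) becomes
$$I\,E_\theta N=a+\frac{\log a}{2\kappa(\theta)}+O(1),$$
which is (iii). ∎
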